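\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\F{\ensuremath{\mathcal{F}}}
\newcommand\ORD{\hbox{\sc Ord}}

\begin{document}

\title{Ordering without forbidden patterns:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\F$ be a set of ordered graphs on three vertices. Hell, Mohar, and
Rafiey proved that the vertices of a graph $H$ can be ordered so that no
member of $\F$ is induced if and only if an associated constraint digraph
has no circuit inside a strong component. Their proof is a long case
analysis over the members of $\F$. We give a short, self-contained proof
that treats all sets $\F$ together. It starts from a solution of the
underlying 2-satisfiability problem and removes directed triangles one
vertex at a time, adapting a method of Takaoka. The proof gives a certifying
$O(n^3)$ algorithm, and determines exactly the sets $\F$ for which circuits
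of length two are the only obstructions needed.
\end{abstract}

\section{Problem definition and background}

A {\em pattern} is a graph on the vertex set $\{1,2,3\}$, written as its set
of edges, and $\F_3$ is the set of all eight patterns. A triple
$(v_1,v_2,v_3)$ of distinct vertices of a finite graph $H$ {\em induces} the
pattern $\{ij \mid v_iv_j\in E(H)\}$. Given $\F\subseteq\F_3$, we call the
triple {\em forbidden} if this pattern is in $\F$. A linear ordering $<$ of
$V(H)$ is {\em $\F$-free} if no forbidden triple $(x,y,z)$ has $x<y<z$. In
the problem $\ORD_3$ we are given $H$ and $\F$ and must decide whether such
an ordering exists.

Chordal, interval, split and comparability graphs can all be defined in this
way; see Skrien \cite{skrien} and Damaschke \cite{dama}. Hell, Mohar, and
Rafiey \cite{hmr} found one obstruction that works for every $\F$
(Theorem~\ref{main} below), and with it a polynomial algorithm for $\ORD_3$.
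They select strong components of a constraint digraph by priority rules that
depend on $\F$. They then examine a shortest circuit that might be created,
in many cases according to the last component, the adjacencies on the
circuit, and the combination of patterns in $\F$. We know of no other proof
of the full theorem. Feuilloley and Habib \cite{fh} later listed all the
graph classes that arise and showed that most can be recognized in linear
time; their classification is also a long case analysis.

Short arguments are known for particular classes. For comparability graphs,
the step from a locally correct orientation to an acyclic one is a theorem
of Ghouila-Houri \cite{gh}. Hell and Huang \cite{hh} handle this class and
proper interval graphs by a lexicographic rule. The work closest to ours is
that of Takaoka \cite{takaoka} on adjusted interval digraphs, which includes
the case $\F=\{\{13\},\{13,23\}\}$ of interval graphs. He regards a solution
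of a 2-satisfiability problem as a tournament and, for each vertex $p$ in
turn, reverses the arcs that lie opposite $p$ in directed triangles. This
operation, and the plan of showing that it violates no constraint and
creates no new triangle, are his.

\subsection*{Summary of our results}

We prove the theorem of \cite{hmr} for every $\F\subseteq\F_3$. For general
$\F$, Takaoka's operation cannot be applied to the whole tournament. We
apply it only to the {\em active} pairs, which are, depending on $\F$, the
edges, the non-edges, both or neither. Our contribution is this restriction
and the proof that it always works (Lemmas~\ref{basic} and~\ref{pivot}). The
proof compares a forbidden triple with other triples that induce the same
pattern, so combinations of patterns never have to be considered.

The resulting algorithm needs no priority rules. We also find that an
obstruction can always be taken to be an invertible pair or an induced cycle
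in $H$ or its complement, and we determine when the cycles are needed.

\section{Algorithm for \ORD$_3$}\label{sec:alg}

Fix $H$ and $\F\subseteq\F_3$. The {\em constraint digraph} $H^+$ of
\cite{hmr} has a vertex $(x,y)$ for each ordered pair of distinct vertices
of $H$. Every forbidden triple $(x,y,z)$ contributes the two arcs
$$(x,y)\Rightarrow(z,y)\qquad\hbox{and}\qquad (y,z)\Rightarrow(y,x).$$
A {\em circuit} is a sequence of pairs
$(x_0,x_1),(x_1,x_2),\dots,(x_k,x_0)$ with $k\ge1$. If the circuit
$(x,y),(y,x)$ lies in a strong component of $H^+$, then $x,y$ is an {\em
invertible pair}. A {\em hole} is an induced cycle of length at least four.

We begin with two easy observations from \cite{hmr}, and include their
proofs.

\begin{lemma}\label{necessary}
If $H$ has an $\F$-free ordering $<$, then no strong component of $H^+$
contains a circuit.
\end{lemma}

\begin{proof}
Call $(x,y)$ increasing if $x<y$, and decreasing otherwise. As $<$ is
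$\F$-free, an arc of $H^+$ that starts at an increasing pair ends at one. So
the pairs of a strong component are all increasing or all decreasing,
whereas a circuit contains pairs of both kinds. \qed
\end{proof}

\begin{lemma}\label{hole}
Suppose $\F$ contains $\{13,23\}$ or $\{12,13\}$, and let
$v_0v_1\dots v_{k-1}$ be a hole of $H$, with indices modulo $k$. Then the
circuit formed by the pairs $(v_i,v_{i+1})$ lies in a strong component of
$H^+$.
\end{lemma}

\begin{proof}
The pattern $\{13,23\}$ gives the arcs
$(v_i,v_{i+1})\Rightarrow(v_i,v_{i+2})\Rightarrow(v_{i+1},v_{i+2})$ for
every $i$. The pattern $\{12,13\}$ gives the same arcs in the opposite
direction. \qed
\end{proof}

Our goal is the converse of Lemma~\ref{necessary}.

\begin{theorem}[Hell, Mohar, and Rafiey]\label{main}
For every $\F\subseteq\F_3$, a graph $H$ admits an $\F$-free ordering if and
only if there is no circuit contained in a strong component of $H^+$.
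\end{theorem}

Give each pair $xy$ of vertices, in $H$ or in a pattern, a {\em color}
$c(xy)$, which is either ``edge'' or ``non-edge''. A color is {\em active}
if some pattern in $\F$ has exactly two pairs of that color. A pair of
vertices of $H$, ordered or not, is {\em active} if its color is, and {\em
inactive} otherwise.

\bigskip
\noindent
{\sc Input:} A graph $H$ and a set $\F\subseteq\F_3$.\\
{\sc Output:} An $\F$-free ordering, or a circuit in a strong component of
$H^+$.

\medskip
\noindent{\sc Algorithm for $\ORD_3$}
\begin{enumerate}
\item Find the strong components of $H^+$. If there is an invertible pair
$x,y$, return the circuit $(x,y),(y,x)$.
\item Give the strong components distinct numbers so that no arc of $H^+$
leads to a smaller number, and let $r(x,y)$ be the number of the component
containing $(x,y)$. Let $D$ be the digraph on $V(H)$ whose arcs are the
active pairs $(x,y)$ with $r(x,y)>r(y,x)$.
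\item For each vertex $p$ in turn, simultaneously reverse all arcs $(y,x)$
of $D$ for which $(x,p)$ and $(p,y)$ are arcs of $D$.
\item If $D$ is acyclic, return any topological ordering of $D$. Otherwise
return the arcs of a shortest directed cycle of $D$.
\end{enumerate}

In Section~\ref{sec:correct} we show that the output is always as specified.
Together with Lemma~\ref{necessary}, this proves Theorem~\ref{main}.

\begin{corollary}
The problem $\ORD_3$ can be solved in time $O(n^3)$, where $n=|V(H)|$.
\end{corollary}

\begin{proof}
Steps 1 and 2 take time $O(n^3)$, since $H^+$ has $O(n^3)$ arcs. Step 3 has
$n$ rounds, and Step 4 needs a topological sort and at most $n$
breadth-first searches. Each of these takes time $O(n^2)$. \qed
\end{proof}

\subsection{Obstruction Characterizations}

Four sets $\F$ for which it suffices to exclude invertible pairs are listed
in \cite{hmr}. The correctness proof will identify all such sets.

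\begin{theorem}\label{obstructions}
Let $\F\subseteq\F_3$ and $\F^*=\F\setminus\{\emptyset,\{12,13,23\}\}$. A
graph $H$ has an $\F$-free ordering if and only if it has no invertible pair
and, in addition,
\begin{itemize}
\item[(i)] $H$ has no hole, when $\F^*$ is a nonempty subset of
$\{\{12,13\},\{13,23\}\}$;
\item[(ii)] the complement of $H$ has no hole, when $\F^*$ is a nonempty
subset of $\{\{12\},\{23\}\}$.
\end{itemize}
For no $\F$ as in (i) or (ii) can the additional condition be omitted.
\end{theorem}

\section{The Correctness of the Algorithm}\label{sec:correct}

We work with tournaments on $V(H)$, and write $x\to y$ if $(x,y)$ is an arc.
A tournament is {\em admissible} if it has no path $x\to y\to z$ with
$(x,y,z)$ forbidden. Thus the $\F$-free orderings are the transitive
admissible tournaments. An {\em active path} or {\em active triangle} is a
directed path or directed triangle all of whose arcs are active.

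Two symmetries preserve both admissibility and the set of active pairs. We
may {\em mirror}, that is, reverse all arcs of the tournament and the vertex
order of each pattern in $\F$. We may also {\em complement} $H$ and each
pattern in $\F$; this leaves the forbidden triples, and hence $H^+$,
unchanged.

We shall show that $D$ is at all times the set of active arcs of an
admissible tournament. For Step 2 this is the usual argument for
2-satisfiability \cite{apt}.

\begin{lemma}\label{start}
If there is no invertible pair, then the pairs $(x,y)$ with $r(x,y)>r(y,x)$
form an admissible tournament.
\end{lemma}

\begin{proof}
They form a tournament because $r(x,y)\ne r(y,x)$. A path $x\to y\to z$ with
$(x,y,z)$ forbidden would give
$r(y,x)<r(x,y)\le r(z,y)<r(y,z)\le r(y,x)$. \qed
\end{proof}

\begin{lemma}\label{basic}
Let $T$ be an admissible tournament.

{\rm (a)} If one arc of a directed triangle of $T$ is active, then the other
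two have the same color. In particular, active triangles are monochromatic.

{\rm (b)} If $y\to z$ is inactive and there is no active path
$y\to w\to z$, then $T$ remains admissible when $y\to z$ is reversed.
\end{lemma}

\begin{proof}
(a) Otherwise an active color appears exactly twice on the triangle. The
three directed paths of length two in the triangle then induce all three
patterns in which this color appears exactly twice, and one of these is in
$\F$.

(b) Suppose the reversal creates a forbidden path. By mirroring, we may
assume it is $(z,y,w)$, where $y\to w$. The set $\{y,z,w\}$ is not
monochromatic, for then all six of its orderings would be forbidden, and at
least one of them is a directed path of $T$. So some color appears on it
exactly twice. This color is active, and hence it is the color of $yw$ and
$zw$. Therefore $(y,z,w)$ induces the same pattern as $(z,y,w)$, and
$y\to z$ forces $w\to z$. Now $y\to w\to z$ is an active path, a
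contradiction. \qed
\end{proof}

The next lemma describes one round of Step 3.

\begin{lemma}\label{pivot}
Let $T$ be an admissible tournament, let $p$ be a vertex, and let $W$ be the
set of arcs $(y,x)$ for which $x\to p\to y\to x$ is an active triangle. Then
there is an admissible tournament $T'$ whose active arcs are those of $T$,
with the arcs in $W$ reversed. Every active triangle of $T'$ is an active
triangle of $T$ that avoids $p$.
\end{lemma}

\begin{proof}
Let $I$ and $O$ be the sets of in-neighbors and out-neighbors of $p$ in $T$.
As long as some inactive arc from $O$ to $I$ can be reversed without losing
admissibility, reverse it. This process ends, and it changes no active arc
and no arc at $p$. By Lemma~\ref{basic}(b), we may thus assume the
following.
\begin{itemize}
\item[(1)] For each inactive arc $y\to z$ from $O$ to $I$ there is an active
path $y\to w\to z$.
\end{itemize}
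Let $T'$ be obtained from $T$ by reversing $W$. Below, arrows always refer
to $T$. The new arcs of $T'$ go from $I$ to $O$, so no two of them are
consecutive on a directed path. We shall use the next fact twice.
\begin{itemize}
\item[(2)] If $(y,x)\in W$, $y\to z\to x$ and $c(yz)=c(xz)$, then
$c(pz)=c(xz)$.
\end{itemize}
Indeed, one of $z\to p\to y\to z$ and $z\to x\to p\to z$ is a directed
triangle, and Lemma~\ref{basic}(a) applies to its active arc $p\to y$ or
$x\to p$, respectively.

\medskip
\noindent{\em The tournament $T'$ is admissible.}
Suppose a forbidden triple $(x,y,z)$ is a directed path of $T'$. Exactly one
of its two arcs is new. Mirroring exchanges $I$ and $O$ and preserves (1),
so we may assume it is the first. Then $x\to p\to y\to x$ is an active,
hence monochromatic, triangle. Also $y\to z$, so $z\ne p$, and
$(y,z)\notin W$. We compare $(x,y,z)$ with three other triples.
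\begin{itemize}
\item The triple $(p,y,z)$ is a directed path of $T$, so it does not induce
the same pattern as $(x,y,z)$. Hence $c(pz)\ne c(xz)$.
\item If $c(yz)=c(xz)$, then $(y,x,z)$ induces the same pattern as
$(x,y,z)$. So $y\to x$ forces $z\to x$, contrary to (2). As there are only
two colors, it follows that $c(yz)=c(pz)$.
\item Now $(x,p,z)$ induces the same pattern as $(x,y,z)$, so $x\to p$
forces $z\to p$.
\end{itemize}
Thus $z\to p\to y\to z$. Since $(y,z)\notin W$, the common color of $yz$ and
$pz$ is inactive. By complementing, we may assume that the active pairs are
exactly the edges of $H$. Then $xy,xp,yp,xz$ are edges and $yz,pz$ are not.
So $(x,y,z)$ induces $\{12,13\}$, and the admissibility of $T$ gives the
following rule.
\begin{itemize}
\item[(3)] If $s\to t\to u$, $st\in E(H)$ and $tu\notin E(H)$, then
$su\notin E(H)$.
\end{itemize}
By (1) there is a path $y\to w\to z$ with $yw,wz\in E(H)$. Rule (3) for
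$w\to z\to p$ gives $wp\notin E(H)$, and so $w\ne x$. We have $p\to w$,
since the triangle $p\to y\to w\to p$ would violate Lemma~\ref{basic}(a).
Rule (3) for $x\to p\to w$ now gives $xw\notin E(H)$. But one of
$y\to x\to w$ and $y\to w\to x$ is a path of $T$, and it violates (3). Hence
$T'$ is admissible.

\medskip
\noindent{\em No active triangle is created.}
Suppose $(x,y),(y,z),(z,x)$ form an active triangle of $T'$, with $(x,y)$
new. The other two arcs are not new, so they are arcs of $T$ outside $W$.
The triangle is monochromatic because $T'$ is admissible, so $pz$ is active
by (2). But then $z\to p$ implies $(y,z)\in W$, and $p\to z$ implies
$(z,x)\in W$, a contradiction. Thus each active triangle of $T'$ is an
active triangle of $T$ with no arc in $W$, and so it avoids $p$. \qed
\end{proof}

We now complete the proof of Theorem~\ref{main}.

\begin{proof}
Suppose the algorithm does not stop in Step 1. By Lemmas~\ref{start}
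and~\ref{pivot}, after Step 3 the digraph $D$ has no directed triangle and
consists of the active arcs of an admissible tournament $T$.

First suppose $D$ has a topological ordering $<$. If $y\to z$ in $T$ but
$z<y$, then this arc is inactive and there is no active path from $y$ to
$z$. By Lemma~\ref{basic}(b) we can reverse all such arcs, one at a time,
keeping $T$ admissible. The result is the ordering $<$, which is therefore
$\F$-free.

Otherwise let $v_0v_1\dots v_{k-1}$ be a shortest directed cycle of $D$.
Then $k\ge4$, and any two nonconsecutive vertices of the cycle form an
inactive pair, since an arc of $D$ between them would give a shorter
directed cycle. So exactly one color is active, and by complementing we may
assume it is ``edge''. The cycle is then a hole of $H$. Some pattern in $\F$
has exactly two edges, and the path $v_0\to v_1\to v_2$ shows that
$\{12,23\}\notin\F$. By Lemma~\ref{hole}, the arcs of the cycle form a
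circuit in a strong component of $H^+$. This proves that the algorithm is
correct, and with it Theorem~\ref{main}. \qed
\end{proof}

Theorem~\ref{obstructions} can be read off from the same argument.

\begin{proof}
The conditions are necessary by Lemmas~\ref{necessary} and~\ref{hole} and
complementation. Conversely, suppose $H$ has no invertible pair and no
$\F$-free ordering. Then $D$ has a directed cycle in Step 4. We have just
seen that in this case, up to complementation, $\F$ is as in (i) and $H$ has
a hole.

For the last assertion, we may assume that $\F$ is as in (i). Let $H$ be the
cycle with edges $\{i,i+1\}$, $i\in\mathbb{Z}_5$, and let $T$ have the arcs
$i\to i+1$ and $i\to i+2$. No triple is monochromatic, and every directed
path of $T$ whose three vertices span two edges of $H$ induces $\{12,23\}$.
So $T$ is admissible, that is, no arc of $H^+$ leads from a pair in $T$ to a
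pair outside $T$. Hence $H$ has no invertible pair, although it is a hole.
\qed
\end{proof}

\section{Remarks and conclusions}

If $\F$ contains both a pattern with one edge and a pattern with two edges,
then every pair is active. Lemmas~\ref{hole} and~\ref{basic}(b) and
statements (1) and (3) are then not needed, and Step 3 already ends with a
linear ordering. This covers interval, split and permutation graphs, among
others.

A separate theorem of \cite{hmr} states an analogue of Theorem~\ref{main}
for bipartite patterns on four vertices. We have not treated it, and as
stated in the arXiv version it needs some restriction on $\F$. Take the
bipartite graph with parts $\{x,y,z\}$ and $\{u,v\}$ and edges $xu,xv,yu$.
Forbid the patterns with two vertices in each part in which the vertices of
the first part have, in order, degrees $(1,2)$, $(0,1)$ or $(2,0)$. Whatever
the order of $u$ and $v$, this forces $x<y<z<x$, so there is no valid
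ordering. However, every arc of the bipartite constraint digraph goes from
one of $(y,x),(z,y),(x,z)$ to one of $(u,v),(v,u)$, or from one of these two
pairs to one of $(x,y),(y,z),(z,x)$. All strong components are therefore
single pairs. It would be interesting to know for which sets of bipartite
patterns the analogue holds, and whether reversing triangles proves it.

\end{document}
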